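\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\dd}{{\rm d}}
\newcommand{\ii}{{\rm i}}
\newcommand{\e}{{\rm e}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[A short proof of a Lieb--Thirring counter-example]{A short proof of the counter-example to a Lieb--Thirring inequality for multidimensional Schr\"odinger operators with complex potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
B\"ogli, Petpradittha, and \v{S}tampach showed that a large imaginary multiple of the characteristic function of a ball in $\R^d$, $d\geq2$, violates the Lieb--Thirring type inequality proposed by Demuth, Hansmann, and Katriel. We give a short proof of their theorem, with a full logarithm as the rate of divergence. Uniform asymptotics of Bessel functions are replaced by two sign inequalities and the minimum principle. These attach a non-real eigenvalue to every Dirichlet eigenvalue of the ball below an explicit threshold, and Weyl's law does the counting.
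\end{abstract}

\maketitle

\section{Introduction}

Consider $H=-\Delta+V$ in $L^2(\R^d)$ with $V\in L^p(\R^d)$, where $p\geq1$ for $d=1$, $p>1$ for $d=2$, and $p\geq d/2$ for $d\geq3$. When $V$ is real, the discrete eigenvalues of $H$ are negative and obey the Lieb--Thirring inequality
\[
 \sum_{\lambda\in\sigma_{\dd}(H)}|\lambda|^{p-d/2}\leq C_{p,d}\|V\|_{L^p}^p .
\]
Throughout, such sums take algebraic multiplicities into account. For complex $V$ and $p\geq d/2+1$, the bound survives outside any sector around $[0,\infty)$, see~\cite{FLLS}, but it fails for the discrete spectrum as a whole~\cite{B17,BC}. Demuth, Hansmann, and Katriel~\cite{DHK13} proposed a substitute, which coincides with the classical bound for real potentials.

\medskip
\noindent\textbf{Question} (Demuth--Hansmann--Katriel)\textbf{.} \emph{For $p$ as above, is there a constant $C_{p,d}$ such that every complex-valued $V\in L^p(\R^d)$ satisfies}
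\begin{equation}\label{eq:DHK}
 \sum_{\lambda\in\sigma_{\dd}(H)}\frac{\dist(\lambda,[0,\infty))^p}{|\lambda|^{d/2}}\leq C_{p,d}\|V\|_{L^p}^p\;?
\end{equation}

The answer is negative. This was shown by B\"ogli and \v{S}tampach~\cite{BS} for $d=1$ and by B\"ogli, Petpradittha, and \v{S}tampach~\cite{BPS} for $d\geq2$. Both papers use the operators
\[
 H_h:=-\Delta+V_h,\qquad V_h:=\ii h\chi_{B},\qquad h>0,
\]
where $B$ is the open unit ball of $\R^d$. The purpose of this article is a short proof of the following statement.

\begin{theorem}\label{thm:main}
Let $d\geq2$ and $p>0$. There are $C_{p,d}>0$ and $h_0>0$ such that
\begin{equation}\label{eq:main}
 \frac{1}{\|V_h\|_{L^p}^p}\sum_{\lambda\in\sigma_{\dd}(H_h)}\frac{\dist(\lambda,[0,\infty))^p}{|\lambda|^{d/2}}\geq C_{p,d}\log h
 \qquad\text{for all } h\geq h_0.
\end{equation}
\end{theorem}

Theorem~\ref{thm:main} contains \cite[Theorem~1]{BPS}, which has $(\log h)^\varepsilon$, $0<\varepsilon<1$, in place of $\log h$. The rate $\log h$ is not new: B\"ogli and Petpradittha obtained it in \cite[Corollary~2.5]{BP} by extending the analysis of~\cite{BPS}. They also proved there that the weighted versions of~\eqref{eq:DHK} from~\cite{B21}, which refine those of~\cite{DHK09}, are optimal. Related lower bounds on the half-line are due to Golinskii and Stepanenko~\cite{GS}.

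The proofs in~\cite{BPS,BP} compute eigenvalues asymptotically. This requires expansions of Bessel functions that are uniform in the order and in the complex argument. We take the example and its characteristic equation from~\cite{BPS}, but we do not approximate the solutions. The equation has the form $F=G$, where $F$ and $G$ are the logarithmic derivatives, at the unit sphere, of the interior and the exterior solution. We show that $\Re G<0$ everywhere and that $\Re F\geq0$ on the boundary of a certain region adjacent to each pole of~$F$. The minimum principle then forces a solution into that region. Since the poles are the Dirichlet eigenvalues of $B$, Weyl's law counts the resulting eigenvalues of $H_h$.

Several ingredients are classical. Lemma~\ref{lem:arc} is an instance of Hille's Green's transform~\cite{Hille}. The sign of $\Re G$ is known in the theory of the exterior Dirichlet-to-Neumann map, see~\cite{Nedelec} for real and~\cite{GrS} for complex wave numbers; we include a proof. Expanding the squared modulus of a function with real zeros into non-negative terms, as in Lemma~\ref{lem:F}, is an idea of Jensen~\cite{Jensen}; see~\cite{Gasper} for Bessel functions.

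Section~\ref{sec:char} sets up the characteristic equation, Section~\ref{sec:Bessel} contains the two sign inequalities, and Section~\ref{sec:proof} completes the proof of Theorem~\ref{thm:main}. No result of~\cite{BPS,BP} is used.

\section{The characteristic equation}\label{sec:char}

\subsection{Separation of variables}

Fix an orthonormal basis $\mathcal Y$ of $L^2(S^{d-1})$ consisting of spherical harmonics. To $Y\in\mathcal Y$ of degree $\ell\in\N_0$ we associate the order
\[
 \nu:=\ell+\frac d2-1\geq0 .
\]
Write $r=|x|$. If $w$ solves Bessel's equation
\begin{equation}\label{eq:Bessel}
 \zeta\bigl(\zeta w'(\zeta)\bigr)'=(\nu^2-\zeta^2)\,w(\zeta)
\end{equation}
in $\C\setminus(-\infty,0]$, and $m$ lies in this set, then $u(x)=r^{1-d/2}w(mr)Y(x/r)$ satisfies $-\Delta u=m^2u$ for $x\neq0$. We need two solutions of~\eqref{eq:Bessel}. The first is the Bessel function
\begin{equation}\label{eq:product}
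 J_\nu(\zeta)=\frac{(\zeta/2)^\nu}{\Gamma(\nu+1)}\prod_{n=1}^\infty\Bigl(1-\frac{\zeta^2}{\mu_n}\Bigr),
\end{equation}
where $0<\mu_1<\mu_2<\dots$ are the squares of its positive zeros, see \cite[Eq.~(10.21.15)]{DLMF}. We suppress the dependence of $\mu_n$ on $\nu$ and put $\mu_0:=0$. The second is the Hankel function $H^{(1)}_\nu$. For $k$ in the open first quadrant, $H_\nu^{(1)}(kr)$ decays exponentially as $r\to\infty$, see \cite[Eq.~(10.2.5)]{DLMF}.

Let $E_1\leq E_2\leq\dots$ be the eigenvalues of the Dirichlet Laplacian in $B$, repeated according to multiplicity. We use two standard facts, see \cite[Chapter~3]{FLW}. First, the sequence $(E_j)$ is a rearrangement of the numbers $\mu_n$, one for each pair $(Y,n)\in\mathcal Y\times\N$. Second, by Weyl's law, there is $\kappa>0$ depending only on $d$ such that
\begin{equation}\label{eq:Weyl}
 E_j\leq\kappa\, j^{2/d}\qquad\text{for all } j\in\N.
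\end{equation}

\subsection{Matching at the unit sphere}

With principal square roots $m=\sqrt z$ and $k=\sqrt\lambda$, define
\begin{equation}\label{eq:FG}
 F(z):=\frac{mJ_\nu'(m)}{J_\nu(m)}=\nu+\sum_{n=1}^\infty\frac{2z}{z-\mu_n},
 \qquad
 G(\lambda):=\frac{k\,(H_\nu^{(1)})'(k)}{H_\nu^{(1)}(k)} .
\end{equation}
The series comes from~\eqref{eq:product}. It shows that $F$ is meromorphic in $\C$, with poles exactly at $\mu_1,\mu_2,\dots$. The function $G$ is considered only for $\Im\lambda>0$, where its denominator has no zeros by Lemma~\ref{lem:G} below.

\begin{lemma}\label{lem:char}
Let $Y\in\mathcal Y$ and $h>0$. Suppose that $z\notin\{\mu_0,\mu_1,\dots\}$, $\Im z>-h$, and
\begin{equation}\label{eq:char}
 F(z)=G(z+\ii h).
\end{equation}
Then $\lambda:=z+\ii h$ belongs to $\sigma_{\dd}(H_h)$ and has an eigenfunction of the form $\psi(r)Y(x/r)$.
\end{lemma}

\begin{proof}
Put $\phi(x):=\psi(r)Y(x/r)$ with
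\[
 \psi(r):=r^{1-d/2}\begin{cases}
 J_\nu(mr)/J_\nu(m), & r\leq1,\\[2pt]
 H_\nu^{(1)}(kr)/H_\nu^{(1)}(k), & r\geq1.
 \end{cases}
\]
By~\eqref{eq:product}, in $B$ the function $\phi$ is the polynomial $r^\ell Y(x/r)$ times an entire function of $r^2$, so it is smooth at the origin. It decays exponentially at infinity. The one-sided derivatives of $\psi$ at $r=1$ are $1-d/2+F(z)$ and $1-d/2+G(\lambda)$, so $\phi\in C^1(\R^d)$ by~\eqref{eq:char}. Hence $-\Delta\phi=(\lambda-V_h)\phi\in L^2(\R^d)$ in the sense of distributions, which means that $\phi\in W^{2,2}(\R^d)$ and $H_h\phi=\lambda\phi$. Finally, $V_h$ is relatively compact with respect to $-\Delta$, so the non-real eigenvalue $\lambda$ is discrete.
\end{proof}

\section{Sign properties of Bessel functions}\label{sec:Bessel}

\subsection{An identity on circular arcs}

For a solution $w$ of~\eqref{eq:Bessel} and a fixed $\rho>0$, set
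\[
 A(\theta):=\Re\Bigl(\zeta w'(\zeta)\overline{w(\zeta)}\Bigr),\qquad \zeta=\rho\e^{\ii\theta},\quad 0\leq\theta\leq\frac\pi2 .
\]
Where $w(\zeta)\neq0$, this has the same sign as the real part of $\zeta w'(\zeta)/w(\zeta)$.

\begin{lemma}\label{lem:arc}
We have $A'(\theta)=\rho^2\sin(2\theta)\,|w(\rho\e^{\ii\theta})|^2$. In particular, $A$ is non-decreasing on $[0,\pi/2]$.
\end{lemma}

\begin{proof}
The function $g(\theta):=w(\rho\e^{\ii\theta})$ satisfies $g'=\ii\zeta w'(\zeta)$ and, by~\eqref{eq:Bessel}, $g''=(\zeta^2-\nu^2)g$. Thus $A=\Im(g'\overline g)$ and $A'=\Im(g''\overline g)=\Im(\zeta^2)|g|^2$.
\end{proof}

\subsection{The two logarithmic derivatives}

\begin{lemma}\label{lem:G}
The function $H_\nu^{(1)}$ has no zeros in the open first quadrant, and $\Re G(\lambda)<0$ whenever $\Im\lambda>0$.
\end{lemma}

\begin{proof}
Take $w=H_\nu^{(1)}$. For $\rho>0$, the function $H^{(1)}_\nu(\ii\rho)$ is a non-zero constant multiple of
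\[
 K_\nu(\rho)=\int_0^\infty\e^{-\rho\cosh t}\cosh(\nu t)\,\dd t,
\]
see \cite[Eqs.~(10.27.8), (10.32.9)]{DLMF}. Hence $A(\pi/2)$ is a positive multiple of $\rho K_\nu'(\rho)K_\nu(\rho)<0$. By Lemma~\ref{lem:arc}, $A<0$ on $[0,\pi/2]$ for every $\rho>0$, which gives both claims.
\end{proof}

\begin{lemma}\label{lem:F}
Suppose that $z\in\C$ is not a pole of $F$. Then $\Re F(z)\geq0$ in each of the following cases:
\begin{enumerate}
\item[(i)] $|z|=\mu_n$ for some $n\in\N_0$;
\item[(ii)] $|\Im z|\geq2|z|^{2/3}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $F(0)=\nu\geq0$ and $F(\overline z)=\overline{F(z)}$, we may assume that $z=\rho^2\e^{2\ii\theta}$ with $\rho>0$ and $0\leq\theta\leq\pi/2$. Take $w=J_\nu$. We have to show that $A(\theta)\geq0$. If $A(0)=\rho J_\nu'(\rho)J_\nu(\rho)\geq0$, this follows from Lemma~\ref{lem:arc}. That covers case~(i), in which $J_\nu(\rho)=0$.

It remains to treat case~(ii) with $A(0)<0$. Then $\rho>\nu$, because $tJ_\nu'(t)J_\nu(t)$ tends to $0$ as $t\to0+$, and its derivative $tJ_\nu'(t)^2+(\nu^2-t^2)J_\nu(t)^2/t$ is non-negative for $0<t\leq\nu$. In terms of $F$, Bessel's equation reads $-2sF'(s)=F(s)^2+s-\nu^2$. Differentiating the series in~\eqref{eq:FG} and setting $s=\rho^2$, we therefore find
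\[
 \sum_{n=1}^\infty\frac{4\rho^2\mu_n}{(\rho^2-\mu_n)^2}=F(\rho^2)^2+\rho^2-\nu^2\geq F(\rho^2)^2 .
\]
Now we use~\eqref{eq:product} and the identity $|1-a\e^{2\ii\varphi}|^2=(1-a)^2+4a\sin^2\varphi$, valid for real $a$. For $0\leq\varphi\leq\pi/2$, they give
\[
 \frac{|J_\nu(\rho\e^{\ii\varphi})|^2}{J_\nu(\rho)^2}
 =\prod_{n=1}^\infty\Bigl(1+\frac{4\rho^2\mu_n\sin^2\varphi}{(\rho^2-\mu_n)^2}\Bigr)
 \geq1+F(\rho^2)^2\sin^2\varphi\geq2|F(\rho^2)|\sin\varphi .
\]
In other words, $|J_\nu(\rho\e^{\ii\varphi})|^2\geq2|A(0)|\sin\varphi$. By Lemma~\ref{lem:arc},
\[
 A(\theta)\geq A(0)+4\rho^2|A(0)|\int_0^\theta\sin^2\varphi\cos\varphi\,\dd\varphi
 =|A(0)|\Bigl(\frac43\rho^2\sin^3\theta-1\Bigr).
\]
Assumption~(ii) yields $2\rho^2\sin\theta\geq\Im z\geq2\rho^{4/3}$, that is, $\rho^2\sin^3\theta\geq1$. Hence $A(\theta)\geq0$.
\end{proof}

\section{The Demuth--Hansmann--Katriel problem}\label{sec:proof}

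\subsection{Step 1: Solving the characteristic equation}

\begin{proposition}\label{prop:sol}
Let $\nu\geq0$, $n\in\N$, and $h>2\mu_n^{2/3}$. Then equation~\eqref{eq:char} has a solution in
\[
 \Omega_n:=\bigl\{z\in\C\;\big|\;\mu_{n-1}<|z|<\mu_n,\ \Im z>-2\mu_n^{2/3}\bigr\}.
\]
\end{proposition}

\begin{proof}
The function $\Phi(z):=F(z)-G(z+\ii h)$ is meromorphic in the half-plane $\Im z>-h$, which contains the compact set $\overline{\Omega_n}$. Every point of $\partial\Omega_n$ satisfies (i) or (ii) of Lemma~\ref{lem:F}. By Lemmas~\ref{lem:G} and~\ref{lem:F}, at each such point either $\Phi$ has a pole or $\Re\Phi>0$.

Suppose that $\Phi$ has no zero in $\Omega_n$. Then $1/\Phi$ is analytic in a neighbourhood of $\overline{\Omega_n}$, and $\Re(1/\Phi)\geq0$ on $\partial\Omega_n$. The minimum principle for harmonic functions gives $\Re(1/\Phi)\geq0$, and hence $\Re\Phi\geq0$, throughout $\Omega_n$. However, $\Omega_n$ contains the interval $(\mu_{n-1},\mu_n)$. As $z\to\mu_n$ along this interval, $F(z)\to-\infty$ by~\eqref{eq:FG}, while $G(z+\ii h)$ stays bounded. This is a contradiction.
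\end{proof}

\subsection{Step 2: Comparison with the Dirichlet eigenvalues}

\begin{proposition}\label{prop:comp}
Let $d\geq2$, $N\in\N$, and $h>2E_N^{2/3}$. Then $H_h$ has $N$ linearly independent eigenfunctions whose eigenvalues $\lambda_1,\dots,\lambda_N\in\sigma_{\dd}(H_h)$ satisfy
\begin{equation}\label{eq:comp}
 |\lambda_j-\ii h|<E_j\qquad\text{and}\qquad\Im\lambda_j>h-2E_j^{2/3}.
\end{equation}
\end{proposition}

\begin{proof}
Let $j\leq N$, and let $(Y,n)$ be the pair that labels $E_j=\mu_n$. Proposition~\ref{prop:sol} and Lemma~\ref{lem:char} provide a discrete eigenvalue $\lambda_j\in\ii h+\Omega_n$ with an eigenfunction $\psi(r)Y(x/r)$, and~\eqref{eq:comp} follows from the definition of $\Omega_n$. For a fixed $Y$, the sets $\Omega_n$ are pairwise disjoint, so the corresponding eigenfunctions have distinct eigenvalues and are linearly independent. Eigenfunctions with different $Y$ are orthogonal. Thus all $N$ eigenfunctions are linearly independent.
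\end{proof}

\subsection{Step 3: Proof of Theorem~\ref{thm:main}}

Let $h$ be large, and let $N$ be the integer part of $\bigl(h^{3/2}/(8\kappa)\bigr)^{d/2}$. By~\eqref{eq:Weyl}, $E_N\leq h^{3/2}/8$, that is, $2E_N^{2/3}\leq h/2$. So Proposition~\ref{prop:comp} applies. For $h^{d/2}\leq j\leq N$, inequalities~\eqref{eq:comp} and~\eqref{eq:Weyl} give
\[
 \dist(\lambda_j,[0,\infty))\geq\Im\lambda_j>\frac h2
 \qquad\text{and}\qquad
 |\lambda_j|<h+E_j\leq(1+\kappa)\,j^{2/d}.
\]
By linear independence, no eigenvalue occurs among $\lambda_1,\dots,\lambda_N$ more often than its algebraic multiplicity. Since $\|V_h\|_{L^p}^p=|B|h^p$, the left-hand side of~\eqref{eq:main} is therefore at least
\[
 \frac{1}{2^p(1+\kappa)^{d/2}|B|}\sum_{h^{d/2}\leq j\leq N}\frac1j
 =\frac{1}{2^p(1+\kappa)^{d/2}|B|}\Bigl(\frac d4\log h+\mathcal O(1)\Bigr)
\]
as $h\to\infty$, where the $\mathcal O(1)$ term is bounded in terms of $d$ alone. This proves~\eqref{eq:main}, with $h_0$ depending only on $d$. \qed

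\begin{remark}
Proposition~\ref{prop:comp} is not asymptotic and treats all angular momenta alike, but it only reaches eigenvalues of modulus up to a constant times $h^{3/2}$. The analysis in~\cite{BPS,BP} locates certain eigenvalues much more precisely and reaches modulus $h^{2-\delta}$ for every $\delta>0$. That additional information is not needed for Theorem~\ref{thm:main}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{B17}
S.~B\"ogli, \emph{Schr\"odinger operator with non-zero accumulation points of complex eigenvalues}, Comm. Math. Phys. 352 (2017), 629--639.

\bibitem{B21}
S.~B\"ogli, \emph{Improved Lieb--Thirring type inequalities for non-selfadjoint Schr\"odinger operators}, arXiv:2111.03938.

\bibitem{BC}
S.~B\"ogli and J.-C.~Cuenin, \emph{Counterexample to the Laptev--Safronov conjecture}, Comm. Math. Phys. 398 (2023), 1349--1370.

\bibitem{BP}
S.~B\"ogli and S.~Petpradittha, \emph{Optimal Lieb--Thirring type inequalities for Schr\"odinger and Jacobi operators with complex potentials}, arXiv:2510.02288.

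\bibitem{BPS}
S.~B\"ogli, S.~Petpradittha, and F.~\v{S}tampach, \emph{On Lieb--Thirring inequalities for multidimensional Schr\"odinger operators with complex potentials}, arXiv:2510.02192.

\bibitem{BS}
S.~B\"ogli and F.~\v{S}tampach, \emph{On Lieb--Thirring inequalities for one-dimensional non-self-adjoint Jacobi and Schr\"odinger operators}, J. Spectr. Theory 11 (2021), 1391--1413.

\bibitem{DHK09}
M.~Demuth, M.~Hansmann, and G.~Katriel, \emph{On the discrete spectrum of non-selfadjoint operators}, J. Funct. Anal. 257 (2009), 2742--2759.

\bibitem{DHK13}
M.~Demuth, M.~Hansmann, and G.~Katriel, \emph{Lieb--Thirring type inequalities for Schr\"odinger operators with a complex-valued potential}, Integr. Equ. Oper. Theory 75 (2013), 1--5.

\bibitem{FLLS}
R.~L.~Frank, A.~Laptev, E.~H.~Lieb, and R.~Seiringer, \emph{Lieb--Thirring inequalities for Schr\"odinger operators with complex-valued potentials}, Lett. Math. Phys. 77 (2006), 309--316.

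\bibitem{FLW}
R.~L.~Frank, A.~Laptev, and T.~Weidl, \emph{Schr\"odinger Operators: Eigenvalues and Lieb--Thirring Inequalities}, Cambridge University Press, 2022.

\bibitem{Gasper}
G.~Gasper, \emph{Using sums of squares to prove that certain entire functions have only real zeros}, in: Fourier Analysis: Analytic and Geometric Aspects, Marcel Dekker, 1994, 171--186.

\bibitem{GS}
L.~Golinskii and A.~Stepanenko, \emph{Lieb--Thirring and Jensen sums for non-self-adjoint Schr\"odinger operators on the half-line}, arXiv:2111.09629.

\bibitem{GrS}
B.~Gr\"a{\ss}le and S.~A.~Sauter, \emph{Dirichlet-to-Neumann operator for the Helmholtz problem with general wavenumbers on the $n$-sphere}, preprint, 2025.

\bibitem{Hille}
E.~Hille, \emph{Ordinary Differential Equations in the Complex Domain}, Wiley, 1976.

\bibitem{Jensen}
J.~L.~W.~V.~Jensen, \emph{Recherches sur la th\'eorie des \'equations}, Acta Math. 36 (1913), 181--195.

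\bibitem{Nedelec}
J.-C.~N\'ed\'elec, \emph{Acoustic and Electromagnetic Equations}, Springer, 2001.

\bibitem{DLMF}
\emph{NIST Digital Library of Mathematical Functions}, \texttt{https://dlmf.nist.gov}.

\end{thebibliography}

\end{document}
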